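\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\dt}{\mathfrak d}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\mathbf p}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\allowdisplaybreaks

\title{Integral Solutions of the Multi-Particle Quantum\\ Painlev\'e Equations II--VI at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mobasheramini and Bertola solved the quantum Calogero--Painlev\'e equations II--VI by $\beta$-integrals when the coupling $\kappa$ equals $1/\hbar-1$ or $-1/\hbar$. We remove this relation. For every number $N$ of particles and every degree $m$ we construct nonzero solutions by iterated integrals in which $\kappa$ and $\hbar$ are independent complex numbers. For the sixth equation with generic parameters, the branches of one integral span the whole space of polynomial wave functions, of dimension $\binom{N+m}{N}$.
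\end{abstract}

\section{Introduction}

Each Painlev\'e equation has an $N$-particle extension with an interaction of Calogero type. These systems were introduced by K.~Takasaki \cite{Tak}, and M.~Bertola, M.~Cafasso and V.~Rubtsov \cite{BCR} showed that they are isomonodromic. For one particle, H.~Nagoya \cite{Nag} found that the quantized equations II--VI have solutions which are polynomials of degree $m$ in the coordinate and are given by $m$-fold integrals of Selberg type.

In \cite{MB}, F.~Mobasheramini and M.~Bertola quantized the $N$-particle systems. Their Hamiltonians contain the Planck constant $\hbar$ and a coupling $\kappa$. They extended Nagoya's integrals to $N$ particles under the condition
\begin{equation}\label{old}
\kappa=\frac1\hbar-1\qquad\text{or}\qquad\kappa=-\frac1\hbar .
\end{equation}

Polynomial wave functions, however, exist without this condition. After one parameter of the external potential is adjusted, the Hamiltonian preserves, up to a gauge factor, the space $\mathcal P_{N,m}$ of symmetric polynomials of degree at most $m$ in each variable \cite{FGGRZ,Take}. The Schr\"odinger equation then becomes a linear system of rank $\binom{N+m}{N}$ for any $\kappa$ and $\hbar$. To our knowledge, no integral representation of its solutions was known for general $N$, $m$, $\kappa$ and $\hbar$.

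In this article we give such a representation for all five equations (Theorem~\ref{main}). In place of one $\beta$-integral we use a chain of $m$ groups of $N$ variables, with consecutive groups linked by a fractional power of the product of the Dunkl operators. This passes from the curves \eqref{old} to the whole $(\kappa,\hbar)$-plane with $\hbar\ne0$. For the sixth equation the exponents at $0$, $1$ and $t$ are free as well.

We then prove that, for the sixth equation with generic parameters, analytic continuation in time of this integral produces every solution with values in $\mathcal P_{N,m}$ (Theorem~\ref{complete}). The computations are collected in the appendix.

\section{Radial Hamiltonians and the Euler transform}

Indices $\rho,\sigma$ run over $\bullet=\{1,\dots,N\}$, and a sum over $\sigma$ omits $\sigma=\rho$. We put $\Delta(z)=\prod_{\rho<\sigma}(z_\rho-z_\sigma)$. A prime is a derivative in the space variable, and $f_j$ is the coefficient of $z^j$ in $f$.

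With the data of Table~\ref{data}, the quantum Calogero--Painlev\'e equations read $\hbar\,\dt\Psi=\widetilde H\Psi$, where
\begin{align}
\widetilde H={}&\hbar^2\sum_\rho f(z_\rho)\pa_{z_\rho}^2
+2\hbar^2\sum_{\rho<\sigma}\frac{f(z_\rho)\pa_{z_\rho}-f(z_\sigma)\pa_{z_\sigma}}{z_\rho-z_\sigma}
-\hbar^2\kappa(\kappa+1)\sum_{\rho<\sigma}\frac{f(z_\rho)+f(z_\sigma)}{(z_\rho-z_\sigma)^2}\nonumber\\
&+\sum_\rho\big(\hbar\tau(z_\rho)\pa_{z_\rho}+\eta z_\rho\big)+\eta_0(t).\label{Htilde}
\end{align}
These are the radial Hamiltonians of \cite[Section~2]{MB} with renamed parameters.\footnote{In the sixth Hamiltonian of \cite{MB} we read the coefficient $-\hbar(1+t)$ as $-2\hbar(1+t)$, the value which agrees with Table~1 of that paper.} The term $\eta_0(t)$ only affects a scalar factor of $\Psi$. We take $0<t<1$; the solutions then continue analytically in $t$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
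\caption{The data of the five equations and the contours of integration.}\label{data}
\begin{tabular}{|c||c|c|c|c||c|c|}
\hline
&$f$&$\tau$&$v$&$\dt$&$C^+$&$C^-$\\\hline\hline
II&$\frac12$&$-z^2-\frac t2$&$0$&$\pa_t$&$-1+\mathrm i\R$&$1+\mathrm i\R$\\\hline
III&$z^2$&$-z^2+\alpha_0z+t$&$z$&$t\pa_t$&$(0,\infty)$&$(-\infty,0)$\\\hline
IV&$z$&$-z^2-tz+\alpha_0$&$0$&$\pa_t$&$(0,\infty)$&$-1+\mathrm i\R$\\\hline
V&$z(z-1)$&$f\big(t+\frac{\alpha_0}z+\frac{\alpha_1}{z-1}\big)$&$0$&$t\pa_t$&$(-\infty,0)$&$(1,\infty)$\\\hline
VI&$z(z-1)(z-t)$&$f\big(\frac{\alpha_0}z+\frac{\alpha_1}{z-1}+\frac{\alpha_t}{z-t}\big)$&$z(z-1)$&$t(t-1)\pa_t$&$(0,t)$&$(1,\infty)$\\\hline
\end{tabular}
\end{table}

\medskip\noindent{\bf Polynomial wave functions.} Fix $m\ge1$ and $\hbar\neq0$, and put
\begin{gather}
\nu=-\hbar(\kappa+1),\qquad d=\nu(N-1),\nonumber\\
\eta=-\hbar\tau_2\big(m+\kappa(N-1)\big)-\hbar^2f_3\big(m(m-1)+2m(\kappa+1)(N-1)+\kappa(\kappa+2)(N-1)(N-2)\big).\label{eta}
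\end{gather}
Conjugation by $\Delta^\kappa$ removes the double poles of \eqref{Htilde} and multiplies its second sum by $\kappa+1$. It also adds $\frac12\hbar\kappa(N-1)\sum\tau'(z_\rho)+\frac16\hbar^2\kappa(\kappa+2)(N-1)(N-2)\sum f''(z_\rho)$. Hence, for a suitable $\eta_0$, the equation for $\Psi=\Delta^\kappa\Phi$ is
\begin{gather}
\dt\Phi=H\Phi,\label{schr}\\
H=\sum_\rho\Big(\hbar f\pa^2+\tau\pa-\frac m2\tau'+\frac m6(2d-m\hbar)f''+\frac{m\hbar}2v'\Big)_{z=z_\rho}
-2\nu\sum_{\rho<\sigma}\frac{f(z_\rho)\pa_{z_\rho}-f(z_\sigma)\pa_{z_\sigma}}{z_\rho-z_\sigma}.\nonumber
\end{gather}
By \emph{the parameters} we mean the independent complex numbers $\hbar$, $\nu$ and the $\alpha$'s.

\medskip\noindent{\bf Master functions.} Define two polynomials of degree at most two,
\[
h=\tau+v-\tfrac14\big(2d+1+(3-2m)\hbar\big)f',\qquad b=v-\tfrac14f'.
\]
In each row of the table one has $v_2=f_3$, and $\dt(g/f)+(vg/f)'=g''/2$ for $g=f',v,\tau$. This says that the two identities below hold up to functions of $t$ alone. We can therefore choose $F=\mu(t)f$, and a solution $W$ of $W'/W=h/f$, such that
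\begin{equation}\label{FW}
\dt\log F+v\frac{f'}f=2v'-\frac{f''}6,\qquad \dt\log W+v\frac hf=\frac{h'}2 .
\end{equation}
We take $\log W$ linear in $h$ and fix branches on the contours. For $j\geq1$ set
\[
(w_j,C_j)=\begin{cases}
\big(F^{((2j-1)\hbar-2d-3)/4}\,W,\ C^+\big),& j\equiv m \pmod 2,\\[2pt]
\big(F^{((2j-1)\hbar-2d-1)/4}\,W^{-1},\ C^-\big),& j\not\equiv m\pmod 2.
\end{cases}
\]

\subsection{Euler transform for Dunkl operators}

Introduce auxiliary variables $x_1,\dots,x_N$. Let $Z_{\rho\sigma}$ exchange $z_\rho,z_\sigma$, and let $K_{\rho\sigma}$ exchange $x_\rho,x_\sigma$. We use the commuting Dunkl operators \cite{Dun}
\[
\nabla_\rho=\hbar\pa_{z_\rho}-\nu\sum_\sigma\frac{1-Z_{\rho\sigma}}{z_\rho-z_\sigma},\qquad
p_\rho=-\pa_{x_\rho}-\nu\sum_\sigma\frac{1-K_{\rho\sigma}}{x_\rho-x_\sigma},
\]
and we put
\[
a_\rho=z_\rho-x_\rho,\qquad T_\rho=a_\rho^{-1}(\nabla_\rho-p_\rho).
\]
For $R\subset\bullet$ the symbols $a_R$, $p_R$, $T_R$, $f(z_R)$ denote products over $\rho\in R$, and $\p=p_\bullet$. We abbreviate $R\cup\{\rho\}$ to $R\rho$.

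Let $E(c,x)$ be the Dunkl kernel, defined by $p_\rho E=-c_\rho E$ and $E(c,0)=1$. It is entire in $(c,x)$ and meromorphic in $\nu$, with poles only at negative rationals. It satisfies $E(c,x)=E(x,c)$ and $E(rc,x)=E(c,rx)$, and it is invariant under simultaneous permutations \cite{Opd}. For a function $u$ on $C_j^N$ and for $x\in C_{j+1}^N$ define
\begin{gather*}
\langle u\rangle=\int_{C_j^N}u(y)\,|\Delta(y)|^{2\nu}\dd y,\qquad
(\cE_\theta u)(x)=\big\langle\cK_\theta(x,\cdot)\,u\big\rangle,\qquad I_j=\cE_{j\hbar-d-1},\\
\cK_\theta(x,y)=\int_{\pm\R_+^N}E(-c,x)\,E(c,y)\prod_\rho c_\rho^{\theta}\;|\Delta(c)|^{2\nu}\dd c .
\end{gather*}
The sign is $+$ if $C_{j+1}$ lies to the right of $C_j$, and $-$ otherwise. Divergent integrals are defined by analytic continuation in the exponents. The operator $\cE_\theta$ realizes $\p^\theta$; it is a contour version of the Dunkl--Laplace calculus of \cite{BF,Ros}. For $N=1$ the kernel of $I_j$ is $\Gamma(j\hbar)(x-y)^{-j\hbar}$, up to a phase.

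Call a function on $C_j^N$ \emph{tame} if it is smooth on the closure and all its derivatives grow at most polynomially. There are two modifications. For III we require smoothness on $C_j^N$ only, and allow polynomial growth in the $x_\rho^{\pm1}$. For VI and $C^-$ we require a finite sum of terms $\prod x_\rho^{\beta}\,g(1/x)$, with $g$ smooth on $[0,1]^N$ and $\beta$ affine in $(\hbar,\nu)$. All functions are smooth in $t$ and meromorphic in the parameters, with locally uniform bounds. Let $\cM_j$ consist of the tame functions multiplied by $\prod_\rho w_j(x_\rho)f(x_\rho)^{-l}$, where $l\geq0$ is an integer. This space is stable under $x_\rho$, $p_\rho$, $K_{\rho\sigma}$ and $\dt$.

\begin{Lemma}\label{analytic}
Let $\theta\in j\hbar-d+\mathbb Z$. Then $\langle\cdot\rangle$ and $\cE_\theta$ are defined on $\cM_j$, meromorphically in the parameters, and the values of $\cE_\theta$ are tame. Both commute with $\dt$, and $\cE_\theta$ commutes with $p_\rho$ and $K_{\rho\sigma}$. Moreover
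\begin{equation}\label{rules}
\cE_{\theta+1}=\cE_\theta\,\p,\qquad x_\rho\cE_\theta=\cE_\theta x_\rho+\theta\,\cE_{\theta-1}p_{\bullet\setminus\rho},\qquad
\langle p_\rho u\rangle=0,\qquad\langle K_{\rho\sigma}u\rangle=\langle u\rangle .
\end{equation}
\end{Lemma}

The proof is in Appendix~\ref{A1}.

\section{Generalization of the integral representations}

The wave functions of \cite[Theorem~3.4]{MB} are
\begin{equation}\label{MBint}
\Delta(z)^{\frac1\hbar-1}\int\prod_{i<j}(u_i-u_j)^{2\hbar}\prod_{j=1}^m\Big(\Theta(u_j)\prod_\rho(z_\rho-u_j)\Big)\dd u ,
\end{equation}
where $\Theta$ is Nagoya's master function and $\kappa$ is given by \eqref{old}. In the identities derived for II--V in the appendix of \cite{MB}, the time derivative carries an extra factor $N$. Such a factor is absorbed by replacing $\hbar$ with $\hbar/N$ and rescaling $z$, $t$ and the $\alpha$'s. Thus \eqref{schr} covers both normalizations, and \eqref{MBint} belongs to the single value $\nu=-1/N$.

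\subsection{Integral representations at arbitrary coupling}

We define functions $\chi^{(n)}$ and $\psi^{(n)}$ of $(z,x;t)$ for $n\equiv m\pmod2$. The starting point is
\[
\psi^{(0)}=1\quad(m\text{ even}),\qquad\chi^{(1)}=\prod_\rho w_1(x_\rho)(z_\rho-x_\rho)\quad(m\text{ odd}).
\]
With $G_n=\prod_\rho w_{n+1}(x_\rho)\,w_{n+1}(z_\rho)^{-1/\hbar}$ we continue by
\begin{align}
\psi^{(n)}&=I_n\,\chi^{(n)}\qquad(n\ge1),\nonumber\\
\chi^{(n+2)}&=\prod_\rho w_{n+2}(x_\rho)F(z_\rho)w_{n+1}(z_\rho)^{1/\hbar}\ \sum_{R\subset\bullet}a_R\;p_{\bullet\setminus R}\;I_{n+1}\,T_R\big(G_n\psi^{(n)}\big).\label{rec}
\end{align}
The order of the factors in $T_R$ will turn out to be irrelevant. Finally we put
\begin{equation}\label{Phi}
\Phi(z;t)=\int_{(C^+)^N}\chi^{(m)}(z,x;t)\,|\Delta(x)|^{2\nu}\dd x .
\end{equation}

\begin{Theorem}\label{main}
For each of the equations \textup{II--VI} and all $N,m\geq1$, the integral \eqref{Phi} is meromorphic in the parameters and not identically zero. It takes values in $\mathcal P_{N,m}$ and satisfies \eqref{schr}. Consequently $\Psi=\Delta^\kappa\Phi$ solves the quantum Calogero--Painlev\'e equation \eqref{Htilde}, \eqref{eta}, with no relation between $\kappa$ and $\hbar$.

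At parameter values where $\Phi$ vanishes or is singular, its leading Laurent coefficient along a generic line is a nonzero solution. A nonzero solution is thus obtained for every $\kappa$, every $\hbar\ne0$ and all values of the $\alpha$'s.
\end{Theorem}

\begin{Example}\label{exII}
For the second equation the recursion has a closed form. Here $F=1$, $W=\exp(-\frac23z^3-tz)$ and $G_n^{-1}T_\rho G_n=T_\rho-2(z_\rho+x_\rho)$. The commutator $[\nabla_\rho-p_\rho,z_\sigma+x_\sigma]=\nu(Z_{\rho\sigma}-K_{\rho\sigma})$ vanishes on the functions to which it is applied, so \eqref{rec} acts on each index $\rho$ separately. Let
\[
P_0=1,\qquad P_1=z-u^1,\qquad P_{j+1}=(z-u^{j+1})P_j+\tfrac12c^jP_{j-1},
\]
where superscripts label the variables. After reflecting the variables that lie on $C^-$ and on $-\R_+$, we find that $\Phi$ is a constant multiple of
\[
\int\prod_{\rho}P_m(z_\rho;u_\rho,c_\rho)\prod_{j=1}^{m}|\Delta(u^j)|^{2\nu}\prod_\rho W(u^j_\rho)\,\dd u^j
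\prod_{j=1}^{m-1}E(c^j,u^j)E(c^j,u^{j+1})|\Delta(c^j)|^{2\nu}\prod_\rho(c^j_\rho)^{j\hbar-d-1}\dd c^j ,
\]
with $u^j\in(C^+)^N$ and $c^j\in\R_+^N$. This is the mean of a product of characteristic polynomials of $N$ tridiagonal matrices, coupled to each other through the Vandermonde factors and the Dunkl kernels.
\end{Example}

\subsection{Two auxiliary systems and their symmetries}

The functions $\psi^{(n)}$ and $\chi^{(n)}$ satisfy two systems of equations in $(z,x;t)$. We describe them algebraically.

\medskip\noindent{\bf Modules.} A \emph{module} is a module over the algebra generated by $x_\rho$, $p_\rho$, $K_{\rho\sigma}$, functions of $t$, and $\dt$. One can localize at $\p$, because $\operatorname{ad}\p$ is locally nilpotent. The substitution $x_\rho\mapsto x_\rho+\theta p_\rho^{-1}$ is conjugation by $\p^{-\theta}$ when $\theta$ is an integer, and hence is an automorphism for all $\theta$. This defines the module $\p^\theta\cM[\p^{-1}]$, in which
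\[
x_\rho\,\p^\theta=\p^\theta\big(x_\rho+\theta p_\rho^{-1}\big).
\]
Lemma~\ref{analytic} says that $\p^{\theta+l}u\mapsto\cE_{\theta+l}u$ is a homomorphism from $\p^\theta\cM_j[\p^{-1}]$ to tame functions.

A \emph{function} will be a formal series in the $z_\rho^{-1}$, with exponents bounded above and coefficients in a module. We allow a symmetric prefactor made of powers of $F(z_\rho)$ and $W(z_\rho)$. The operators $\nabla_\rho$, $a_\rho^{-1}$ and $f(z_\rho)^{-1}$ act on such series.

\medskip\noindent{\bf Weights.} If a function is assigned weights $(n_\rho,k_\rho)$ at the index $\rho$, a quadratic polynomial $g$ acts on it by
\[
J^g=\sum_\rho\Big(g(z_\rho)\pa_{z_\rho}-\frac{n_\rho}2g'(z_\rho)+g(x_\rho)\pa_{x_\rho}-\frac{k_\rho}2g'(x_\rho)\Big),\qquad J=J^{z^2}.
\]
This makes sense in any module, since $\sum\pa_{x_\rho}=-\sum p_\rho$ and $\sum x_\rho^2\pa_{x_\rho}=-\sum(x_\rho p_\rho x_\rho+(1+d)x_\rho)$. An operator between functions of given weights is \emph{covariant} if it commutes with all $J^g$. For a translation invariant operator it is enough to check $J$.

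For any operator $A$ put $A^{(\ep)}=\mathrm e^{\ep J}A\,\mathrm e^{-\ep J}$, a power series in $\ep$. Write $Y_\rho=1-\ep z_\rho$ and $X_\rho=1-\ep x_\rho$. Then $\mathrm e^{\ep J}$ substitutes $z_\rho/Y_\rho$ and $x_\rho/X_\rho$ for $z_\rho$ and $x_\rho$, and multiplies by $\prod Y_\rho^{n_\rho}X_\rho^{k_\rho}$. Define linear functionals on power series in $\ep$ by
\[
\big[(1-\ep z)^4\big]_f=f(z),\qquad\big[(1-\ep z)^2\big]_h=h(z),
\]
and by zero on powers of $\ep$ above the fourth and the second, respectively. Set
\[
\{A;B\}=\big[A^{(\ep)}\big]_f+\big[B^{(\ep)}\big]_h .
\]
The following rule is immediate and will be used often. \emph{Suppose that operators $A_i$ satisfy, on a $J$-stable space, a linear relation with covariant left coefficients, and that operators $B_i$ satisfy the same relation. Then so do the $\{A_i;B_i\}$.} In this way most computations are reduced to the cases $f=1$ and $h=1$.

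Let $Q=\{\sum_\rho(p_\rho^2+T_\rho);\sum_\rho p_\rho\}$, with equal source and target weights. Given $\lambda$, put
\[
n=(d-\lambda)/\hbar,\qquad k=\lambda-d,\qquad\tilde k=-\lambda-d-2 .
\]

\begin{Definition}
A solution of $\mathrm A(\lambda,h)$ is a function $\psi$ of weights $(n,k)$, invariant under simultaneous permutations of $z$ and $x$, such that
\[
M_\rho\psi=0\quad\text{for all }\rho,\qquad\hbar(\dt+J^b)\psi=Q\psi .
\]
Here $M_\rho=\{a_\rho(\nabla_\rho+p_\rho)T_\rho;\nabla_\rho-p_\rho\}$ has equal source and target weights.
\end{Definition}

The unknown of the second system is a \emph{family} $U=(U_S)_{S\subset\bullet}$, equivariant under simultaneous permutations. The component $U_S$ has weights $(n-2,\tilde k+2)$ at the indices in $S$, and $(n,\tilde k)$ at the others. For disjoint $R,S$ define $U^R_S$ by
\begin{equation}\label{mixed}
U^\emptyset_S=U_S,\qquad U^R_{S\sigma}=U^R_S-a_\sigma U^{R\sigma}_S .
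\end{equation}
For $\rho\notin R\cup S$ let $O$ be the complement of $R\cup S\rho$, and put
\[
\sE^R_{\rho,S}U=\nabla_\rho U^R_S-p_\rho U^R_{S\rho}+\Lambda U^{R\rho}_S,\qquad
\Lambda=\lambda-\nu\sum_{\sigma\in O}K_{\rho\sigma}+\nu\sum_{\sigma\in S}Z_{\rho\sigma}.
\]
We omit an empty superscript. Also put $L_{\rho,S}U=\{(\nabla_\rho+p_\rho)U^\rho_S;\,U^\rho_S\}$. The target weights of $L_{\rho,S}$ are $(n-1,\tilde k+1)$ at $\rho$, and those of $U_S$ elsewhere.

\begin{Definition}
A solution of $\mathrm B(\lambda,h)$ is a family with $\sE_{\rho,S}U=0$ and $L_{\rho,S}U=0$ for all $\rho\notin S$, and with
\begin{align}
\hbar(\dt+J^b)U_\emptyset&=QU_\emptyset+(\lambda+1)\sum_\rho a_\rho^{-2}\big([X_\rho^2Y_\rho^2]_fU_\emptyset-f(z_\rho)U_\rho\big),\label{t0}\\
\hbar(\dt+J^b)U_\bullet&=QU_\bullet-(\lambda+\hbar)\sum_\rho a_\rho^{-2}\big([X_\rho^2Y_\rho^2]_fU_\bullet-f(x_\rho)U_{\bullet\setminus\rho}\big).\label{t1}
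\end{align}
\end{Definition}

Neither system involves $\p^{-1}$, so homomorphisms of modules send solutions to solutions. In the next theorem the pair $(h,W)$ may also be replaced by $(-h,W^{-1})$.

\begin{Theorem}\label{sym}
Let $4s=2\lambda+1-\hbar$ and $4\tilde s=2\lambda-1+\hbar$.
\begin{enumerate}
\item[\textup{(i)}] If $\p$ is invertible on $\cM$, then $U^R_\emptyset=(-1)^{|R|}p_R^{-1}\p^{\lambda+1}T_R\psi$ defines a bijection from the solutions of $\mathrm A(\lambda,h)$ over $\cM$ to the solutions of $\mathrm B(\lambda,h)$ over $\p^{\lambda+1}\cM$.
\item[\textup{(ii)}] If $\psi$ solves $\mathrm A(\lambda,h)$, then $\prod_\rho(F^sW)(z_\rho)^{1/\hbar}(F^sW)(x_\rho)^{-1}\cdot\psi$ solves $\mathrm A(\hbar-1-\lambda,-h)$.
\item[\textup{(iii)}] If $U$ solves $\mathrm B(\lambda,h)$, then the family
\[
\hat U_S=\prod_\rho(F^sW)(z_\rho)^{1/\hbar}(F^{\tilde s}W^{-1})(x_\rho)\cdot F(z_{\bullet\setminus S})F(x_S)\,U_{\bullet\setminus S}
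\]
solves $\mathrm B(-\hbar-1-\lambda,-h)$.
\end{enumerate}
\end{Theorem}

Part (i) is proved in Appendix~\ref{A2}, and parts (ii) and (iii) in Appendix~\ref{A3}.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\lambda_n=d-n\hbar$. By Appendix~\ref{A4}, $\psi^{(0)}$ solves $\mathrm A(\lambda_0,h)$, and $\chi^{(1)}$ is the component $U_\emptyset$ of a solution of $\mathrm B(\lambda_1,h)$.

Suppose that $\chi^{(n)}$ is the component $U_\emptyset$ of a solution of $\mathrm B(\lambda_n,h)$ over $\cM_n$. Localize at $\p$, apply the inverse of (i), and use Lemma~\ref{analytic}. Since $-\lambda_n-1=n\hbar-d-1$, the result is that $\psi^{(n)}$ solves $\mathrm A(\lambda_n,h)$.

Suppose that $\psi^{(n)}$ solves $\mathrm A(\lambda_n,h)$. The factor in (ii) is $G_n$, so $G_n\psi^{(n)}$ solves $\mathrm A(\lambda^*,-h)$ over $\cM_{n+1}$, where $\lambda^*=(n+1)\hbar-d-1$. Part (i) and Lemma~\ref{analytic} give a solution $V$ of $\mathrm B(\lambda^*,-h)$. By \eqref{mixed}, its component $V_\bullet$ is the sum over $R$ in \eqref{rec}. Part (iii) turns $V$ into a solution of $\mathrm B(\lambda_{n+2},h)$ over $\cM_{n+2}$ whose component $U_\emptyset$ is $\chi^{(n+2)}$.

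By induction $\chi^{(m)}$ comes from a solution of $\mathrm B(\lambda_m,h)$. Appendix~\ref{A5} deduces \eqref{schr}. Appendix~\ref{A6} shows that $\Phi\in\mathcal P_{N,m}$ and $\Phi\not\equiv0$. The last assertion of the theorem follows because $H$ is polynomial in the parameters.
\end{proof}

\subsection{Completeness for the sixth equation}

\begin{Theorem}\label{complete}
For equation \textup{VI} and parameters outside a proper analytic subset, the analytic continuations of \eqref{Phi} in $t\in\mathbb C\setminus\{0,1\}$ span the space of all solutions of \eqref{schr} with values in $\mathcal P_{N,m}$. This space has dimension $\binom{N+m}N$. For the remaining parameters, every such solution is a limit of linear combinations of these integrals.
\end{Theorem}

\begin{proof}
On $\mathcal P_{N,m}$ the equation is $\pa_t\Phi=(A_0/t+A_1/(t-1))\Phi$, where $A_0=-H|_{t=0}$ and $A_1=H|_{t=1}$. Both matrices are linear and homogeneous in the parameters. Since $\Phi\not\equiv0$, it suffices to prove that the monodromy is irreducible for generic parameters.

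First let $N=1$. At $\hbar=0$ the operators $-A_0$ and $A_1$ are the elements $J^g$ of $\mathfrak{sl}_2$ with $g=z(\alpha z-\alpha_0-\alpha_t)$ and $g=(z-1)(\alpha z-\alpha_0)$, where $\alpha=\alpha_0+\alpha_1+\alpha_t$. Generically these quadratics have no common zero on $\mathbb P^1$, so they generate $\mathfrak{sl}_2$. Hence $A_0$ and $A_1$ act irreducibly on $\mathcal P_{1,m}$, and this persists for generic $\hbar$.

The matrix $A_0$ is triangular in the monomials $z^i$. The differences of its eigenvalues are $(i-j)(\hbar(i+j-1)+\alpha_0+\alpha_t)$. For generic parameters they are nonzero and distinct over the pairs $i\neq j$. In an eigenbasis of $A_0$, the Lie algebra generated by $A_0$ and $A_1$ therefore contains each off-diagonal matrix unit that occurs in $A_1$. By irreducibility these units form a strongly connected graph, so they generate $\mathfrak{sl}_{m+1}$.

For any $N$ and $\nu=0$, the operators $A_0$ and $A_1$ act on $\mathcal P_{N,m}=\operatorname{Sym}^N\mathcal P_{1,m}$ through this Lie algebra. The action is irreducible, so they generate the full matrix algebra. Now multiply all parameters by a small number $\delta$. The monodromy matrices are $1+2\pi\mathrm i\delta A_i+O(\delta^2)$, so they also generate the full matrix algebra. They are entire in the parameters, which gives irreducibility off a proper analytic subset. The last assertion follows from the continuity of the normalized fundamental matrix in the parameters.
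\end{proof}

\section{Conclusions}

Another source of integral solutions is the method of kernel functions. In \cite{LT}, E.~Langmann and K.~Takemura found kernel identities for the Inozemtsev Hamiltonian, which is the elliptic form of case VI. They hold for any coupling, but the coefficient of the time derivative is then prescribed by the other parameters. For their kernel of degree $m$ on the locus where $\mathcal P_{N,m}$ is invariant, that coefficient is zero. For the related elliptic Calogero--Sutherland equation, the integrals of F.~Atai and E.~Langmann \cite{AL} require this coefficient to be an integer multiple of the coupling. In Theorem~\ref{main} it is free.

Several ingredients of our construction have antecedents. For $N=1$, system A is a form of the quantum Lax equations of H.~Nagoya and Y.~Yamada \cite{NY}, who studied their symmetries by gauge and integral transformations. The alternation of Euler transforms with rank one twists is the mechanism of Katz's middle convolution \cite{Katz}. Dunkl operators and M\"obius covariance were used for the stationary models in \cite{FGGRZ}. Example~\ref{exII} was suggested by the tridiagonal models of I.~Dumitriu and A.~Edelman \cite{DE}.

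Two questions remain. We have proved completeness only for VI; for II--V a basis would need further contours. We also expect, but have not proved, that the leading Laurent coefficient of \eqref{Phi} at $\nu=-1/N$ is itself an integral of the form \eqref{MBint}.

\appendix
\section{Proofs}

Inside a sum over $\sigma$ we write $Z,K$ for $Z_{\rho\sigma},K_{\rho\sigma}$. For $\sigma\ne\rho$ and $\rho\notin R$ we shall use
\begin{gather}
[\nabla_\rho,a_\sigma]=\nu Z_{\rho\sigma},\quad[p_\rho,a_\sigma]=-\nu K_{\rho\sigma},\quad
[\nabla_\rho,a_\rho]=\hbar-\nu\sum_\sigma Z,\quad[p_\rho,a_\rho]=1+\nu\sum_\sigma K,\nonumber\\
[\pi_1,a_\rho]=1,\qquad[\pi_2,a_\rho]=2p_\rho,\qquad[x_\rho,p_{R\rho}]=p_R\Big(1+\nu\sum_{\sigma\notin R}K\Big),\label{comm}
\end{gather}
where $\pi_i=\sum_\rho p_\rho^i$. Equivariance of a family means that $Z_{\rho\sigma}U^R_S=K_{\rho\sigma}U^{R^*}_{S^*}$, where the star exchanges $\rho$ and $\sigma$.

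The $x$-part of $J$ at weight $k$ is $-\sum(x_\rho p_\rho x_\rho+(k+1+d)x_\rho)$. Also $\p^\theta(x_\rho p_\rho x_\rho+\theta x_\rho)=(x_\rho p_\rho x_\rho-\theta x_\rho)\p^\theta$. Hence
\begin{equation}\label{bol}
\p^\theta\ \text{is covariant from $x$-weight}\ \theta-1-d\ \text{to $x$-weight}\ -\theta-1-d .
\end{equation}

\subsection{Existence of the integrals}\label{A1}

For a permutation $\pi$ put $g_\pi(r)=E(rc,\pi x)$. The eigenvalue equations give
\[
\frac{\dd g_\pi}{\dd r}=(c\cdot\pi x)\,g_\pi-\frac\nu r\sum_{\rho<\sigma}\big(g_\pi-g_{(\rho\sigma)\pi}\big).
\]
The $g_\pi$ are uniformly bounded at $r=(1+|c||x|)^{-1}$. Gronwall's inequality then yields
\[
|E(c,x)|\le C(1+|c||x|)^{C}\exp\max_\pi\operatorname{Re}(c\cdot\pi x),
\]
locally uniformly in $\nu$ off the poles. Cauchy's estimates give bounds of the same kind for derivatives. Suppose that the real parts of the $x_\rho$ are separated from those of the $y_\sigma$ by $\delta>0$. Then, on the appropriate orthant, $E(-c,x)E(c,y)$ and its derivatives are bounded by a polynomial times $\exp(-\delta\sum|c_\rho|)$.

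We use Bernstein's functional equation in several exponents \cite{Ber,Sab}. For polynomials $l_i$, it provides a nonzero polynomial $B(s)$ and a differential operator $P$, with coefficients polynomial in the variables and in $s$, such that $B(s)\prod l_i^{s_i}=P\prod l_i^{s_i+1}$. Take the $l_i$ real and affine, and integrate $\prod|l_i|^{s_i}$ over a chamber against a function which is smooth on its closure and rapidly decreasing with all derivatives. By the functional equation this integral continues meromorphically in $s$, and it is bounded by finitely many seminorms of the function.

It follows that $\cK_\theta$ is meromorphic in $(\theta,\nu)$, and that its derivatives are bounded by polynomials in $|x|$, $|y|$ and $1/\delta$. For II--V, the weight $w_j$ is a product of powers of the distances to the finite endpoints and a smooth, rapidly decreasing function. For III it also vanishes to infinite order at $0$. The same continuation therefore defines $\langle u\rangle$ and $\cE_\theta u$, and the latter is tame.

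Dunkl operators are skew-symmetric for the weight $|\Delta|^{2\nu}$ when $\operatorname{Re}\nu$ and the exponents at the endpoints are large. Integration by parts in $c$ and in $y$ then gives \eqref{rules} and the commutation with $p_\rho$. In the same range $\dt$ can be taken under the integral, even if an endpoint moves. For each $j$ this range contains a nonempty open set of parameters, so the identities hold by continuation.

It remains to treat the endpoint $\infty$ in case VI. Apply \eqref{rules} and \eqref{bol} to test functions supported inside a chamber, and transpose. This shows that $\cK_\theta$ is annihilated by $J$ acting on both $x$ and $y$ with weight $-\theta-1-d$. The flow $x\mapsto x/(1+rx)$, $0\le r\le1$, preserves the order of positive numbers, so
\[
\cK_\theta(x,y)=\prod_\rho\big((1+x_\rho)(1+y_\rho)\big)^{-\theta-1-d}\;\cK_\theta\Big(\frac x{1+x},\frac y{1+y}\Big).
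\]
Thus $\cK_\theta$ is tame in the variables on $C^-$. After inverting those variables and rescaling $C^+$ by $t$, the integrals run over $[0,1]^N$ and the preceding arguments apply. This proves Lemma~\ref{analytic}.

\subsection{The Euler transform: proof of Theorem~\ref{sym}(i)}\label{A2}

{\bf Step 1: the equations $\sE U=0$.} Let $\psi$ be invariant under the simultaneous transposition of $\rho$ and $\sigma$. By \eqref{comm},
\[
(\nabla_\rho-p_\rho)(\nabla_\sigma-p_\sigma)\psi=a_\rho a_\sigma T_\rho T_\sigma\psi+\nu(Z_{\rho\sigma}+K_{\rho\sigma})T_\sigma\psi .
\]
The left side and the last term are symmetric in $\rho,\sigma$. Hence $T_R\psi$ is independent of the order and is equivariant in $R$.

Now let $\xi^R$ be any equivariant collection, and put $U^R_\emptyset=(-1)^{|R|}p_R^{-1}\p^{\lambda+1}\xi^R$. The last formula of \eqref{comm} gives
\begin{equation}\label{base}
\sE^R_{\rho,\emptyset}U=(-1)^{|R|}p_R^{-1}\p^{\lambda+1}\big((\nabla_\rho-p_\rho)\xi^R-a_\rho\xi^{R\rho}\big).
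\end{equation}
For every family we also have
\begin{equation}\label{Erec}
\sE^R_{\rho,S\sigma}U=\sE^R_{\rho,S}U-a_\sigma\sE^{R\sigma}_{\rho,S}U .
\end{equation}
Indeed, moving $a_\sigma$ through $\nabla_\rho$ and $p_\rho$ produces
\[
\nu Z_{\rho\sigma}U^{R\sigma}_S+\nu K_{\rho\sigma}U^{R\sigma}_{S\rho}=\nu K_{\rho\sigma}U^{R\rho}_S+\nu Z_{\rho\sigma}U^{R\rho}_{S\sigma},
\]
which is exactly the change in the term containing $\Lambda$. With $\xi^R=T_R\psi$, all the $\sE^R_{\rho,S}U$ therefore vanish.

The equation $\sE^R_{\rho,S}U=0$ can be written as
\begin{equation}\label{solve}
(p_\rho+\Lambda a_\rho^{-1})U^R_{S\rho}=(\nabla_\rho+\Lambda a_\rho^{-1})U^R_S .
\end{equation}
The operator on the left is invertible, because $a_\rho^{-1}$ lowers the degree in $z$. For fixed $R$, a solution $(U^R_S)_S$ is thus determined by $U^R_\emptyset$. We refer to this as \emph{uniqueness}. In particular $\psi\mapsto U$ is a bijection from invariant functions to $\ker\sE$.

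\medskip\noindent{\bf Step 2: covariance.} For arbitrary weights a direct computation gives
\begin{align}
\nabla_\rho J&=(J+2z_\rho)\nabla_\rho+d-\hbar n_\rho-\nu\sum_\sigma(1+n_\sigma-n_\rho)Z,\nonumber\\
p_\rho J&=(J+2x_\rho)p_\rho+d+k_\rho-\nu\sum_\sigma(1+k_\sigma-k_\rho)K.\label{anom}
\end{align}
Fix $R$ and give its indices the weights $(n-1,\tilde k+1)$. Regard $\sE^R_{\rho,S}$ as an operator on collections $(U^R_S)_S$ which are equivariant outside $R$, with target weights $(n-2,\tilde k)$ at $\rho$. We claim that it is covariant.

By \eqref{anom}, its first two terms contribute to $\sE J-J\sE$ the expression
\[
\Big(\lambda-\nu\sum_OZ+\nu\sum_SZ\Big)U^R_S+\Big(\lambda-\nu\sum_OK+\nu\sum_SK\Big)U^R_{S\rho}.
\]
By equivariance this equals $\Lambda(U^R_S+U^R_{S\rho})$. The operator $a_\rho^{-1}(U^R_S-U^R_{S\rho})$ contributes $-(U^R_S+U^R_{S\rho})$, and $\Lambda$ commutes with the target $J$. The total is zero, as claimed.

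By uniqueness and \eqref{bol}, the map $\psi\mapsto U$ is covariant. Multiplication by $a_\rho$ is covariant if it raises both weights at $\rho$ by one. By \eqref{anom}, the operator $a_\rho p_\rho+\lambda+1$ is covariant from the target of $L_{\rho,\emptyset}$ to the weights $(n,\tilde k)$.

\medskip\noindent{\bf Step 3: the equations $LU=0$.} We have $\p^{\lambda+1}a_\rho=(a_\rho+(\lambda+1)p_\rho^{-1})\p^{\lambda+1}$ and $\p^{\lambda+1}T_\rho\psi=-p_\rho U^\rho_\emptyset$. Hence
\[
\p^{\lambda+1}M_\rho\psi=-(a_\rho p_\rho+\lambda+1)L_{\rho,\emptyset}U .
\]
The operator $a_\rho p_\rho+\lambda+1$ is injective, since its leading term is $z_\rho p_\rho$. So $M_\rho\psi=0$ is equivalent to $L_{\rho,\emptyset}U=0$.

Put $\ell^R_{\sigma,S}=(\nabla_\sigma+p_\sigma)U^{R\sigma}_S$. The commutator $[\nabla_\sigma+p_\sigma,a_\rho]=\nu(Z_{\rho\sigma}-K_{\rho\sigma})$ kills $U^{R\rho\sigma}_S$, so $\ell_\sigma$ obeys the recursion \eqref{mixed}. Applying $\nabla_\sigma+p_\sigma$ to $\sE^\sigma_{\rho,S}U=0$ shows that $(\ell_{\sigma,S})_S$ satisfies the same equations $\sE^\sigma$ as $(U^\sigma_S)_S$. By covariance so does $(L_{\sigma,S}U)_S$. By uniqueness, $L_{\sigma,\emptyset}U=0$ implies $L_{\sigma,S}U=0$ for all $S$.

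\medskip\noindent{\bf Step 4: the time equations.} Let $U\in\ker\sE$. Define a family $\sH_0U$ by $(\sH_0U)^R_\emptyset=\pi_2U^R_\emptyset-\sum_{\rho\notin R}p_\rho U^{R\rho}_\emptyset$. It corresponds to $\xi^R=\pi_2T_R\psi+\sum_{\rho\notin R}T_{R\rho}\psi$. For this collection $(\nabla_\rho-p_\rho)\xi^R-a_\rho\xi^{R\rho}=(\nabla_\rho+p_\rho)T_{R\rho}\psi$. Induction on $S$, using \eqref{mixed} and \eqref{comm}, \eqref{base}, \eqref{Erec}, now gives
\begin{gather*}
(\sH_0U)^R_S=\pi_2U^R_S-\sum_{\rho\notin R\cup S}p_\rho U^{R\rho}_S+\sum_{\sigma\in S}p_\sigma U^{R\sigma}_{S\setminus\sigma}
+\nu\sum_{\rho\notin R\cup S}\ \sum_{\sigma\in S}K_{\rho\sigma}U^{R\rho\sigma}_{S\setminus\sigma},\\
\sE^R_{\rho,S}\sH_0U=-p_\rho\ell^R_{\rho,S}+\nu\sum_{\sigma\in S}K\ell^{R\sigma}_{\rho,S\setminus\sigma}.
\end{gather*}
Consider also the family $\Xi_S=\sum_{\sigma\in S}\ell_{\sigma,S\setminus\sigma}$. The equations for $\ell_\sigma$ from Step 3 give
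\[
\sE_{\rho,S}\Xi=-p_\rho\ell_{\rho,S}-\Lambda a_\rho^{-1}\ell_{\rho,S}+\nu\sum_{\sigma\in S}Z\ell^\rho_{\sigma,S\setminus\sigma}.
\]
Put $\sH U=\sH_0U-\Xi$. The sums over $\sigma$ in the last two formulas agree by equivariance. Together with $[\pi_1,a_\rho]=1$ this yields
\[
\sE_{\rho,S}\sH U=\Lambda a_\rho^{-1}\ell_{\rho,S},\qquad\sE_{\rho,S}\,\pi_1U=\Lambda a_\rho^{-1}U^\rho_S .
\]
Since $\Lambda a_\rho^{-1}$ is covariant, we obtain
\begin{equation}\label{EH}
\sE_{\rho,S}\{\sH;\pi_1\}U=\Lambda a_\rho^{-1}L_{\rho,S}U .
\end{equation}
On $\ker\sE$, in any module, \eqref{comm} gives for the two extreme components
\begin{align}
(\sH U)_\emptyset&=\pi_2U_\emptyset-\sum_\rho p_\rho U^\rho_\emptyset=\sum_\rho\Big((p_\rho^2+T_\rho)U_\emptyset+(\lambda+1)a_\rho^{-2}(U_\emptyset-U_\rho)\Big),\label{H0}\\
(\sH U)_\bullet&=\pi_2U_\bullet-\sum_\rho\nabla_\rho U^\rho_{\bullet\setminus\rho}=\sum_\rho\Big((p_\rho^2+T_\rho)U_\bullet-(\lambda+\hbar)a_\rho^{-2}(U_\bullet-U_{\bullet\setminus\rho})\Big).\nonumber
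\end{align}
Thus \eqref{t0} and \eqref{t1} say that the components $\emptyset$ and $\bullet$ of $D=\hbar(\dt+J^b)U-\{\sH;\pi_1\}U$ vanish. We have $D_\emptyset=\p^{\lambda+1}(\hbar(\dt+J^b)-Q)\psi$, so \eqref{t0} is equivalent to the time equation of system A. If $LU=0$, then $\sE D=0$ by \eqref{EH}. By uniqueness $D_\emptyset=0$ then forces $D=0$, and \eqref{t1} follows. This proves (i).

\subsection{The gauge transformations: proof of Theorem~\ref{sym}(ii), (iii)}\label{A3}

Let $(y,P_\rho,e)$ stand for either $(z,\nabla_\rho,\hbar)$ or $(x,p_\rho,-1)$. Let $s_{\rho\sigma}$ be the corresponding transposition and let $Y=1-\ep y$. If all $y$-weights equal $r$, then
\[
P_\rho^{(\ep)}=e\big(Y_\rho^2\pa_{y_\rho}+r\ep Y_\rho\big)-\nu\sum_\sigma\frac{Y_\rho Y_\sigma}{y_\rho-y_\sigma}(1-s_{\rho\sigma}).
\]
For any number $s$ put $\varphi=s\log F+\log W$, and let $g=\prod_\rho\exp(\varphi(y_\rho)/e)$ have weight $4s/e$. Then $g^{-1}P_\rho^{(\ep)}g=P_\rho^{(\ep)}+u(y_\rho)$ with $u=Y^2\varphi'+4s\ep Y$. Put
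\[
\omega=\tfrac14f'\varphi'-\tfrac13sf''-\tfrac12h' .
\]
We have $[\ep Y^3]_f=-f'/4$, $[\ep^2Y^2]_f=f''/12$ and $[\ep Y]_h=-h'/2$. With $\bar Y=1-\ep\bar y$ for a second variable $\bar y$, these give
\begin{equation}\label{ulin}
[Y\bar Yu]_f=[Y\bar Y]_h-(y-\bar y)\,\omega,\qquad[Y^2u']_f=-2\omega,\qquad[u^2]_f=[u]_h-4s\omega .
\end{equation}
Write $\Pi_\rho^{\pm}=\{P_\rho^2;\pm P_\rho\}$. Expanding the square and using \eqref{ulin}, we get
\begin{equation}\label{Pi}
g^{-1}\Pi_\rho^-g=\Pi_\rho^++\big(2d-2e(r+1)-4s\big)\omega(y_\rho)+\nu\sum_\sigma\big(\omega(y_\sigma)-\omega(y_\rho)\big)s_{\rho\sigma}.
\end{equation}
The normalization \eqref{FW} says that $\dt\varphi+b\varphi'-2sb'=-\omega$, that is,
\begin{equation}\label{dtg}
g^{-1}(\dt+J^b)g=\dt+J^b-e^{-1}\sum_\rho\omega(y_\rho).
\end{equation}

Now let $G$ be the product of such a factor in $z$, with data $(s_1,\omega_1)$, and one in $x$, with data $(s_2,\omega_2)$. Since $T_\rho^{(\ep)}=X_\rho Y_\rho a_\rho^{-1}(\nabla_\rho^{(\ep)}-p_\rho^{(\ep)})$, formula \eqref{ulin} gives
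\begin{equation}\label{Tg}
G^{-1}[T_\rho^{(\ep)}]_fG=[T_\rho^{(\ep)}]_f-\omega_1(z_\rho)-\omega_2(x_\rho).
\end{equation}
Suppose that the $x$-weight $r$ satisfies $4s_2=2(r+d)+1-\hbar$. Then the coefficient of $\omega_2(x_\rho)$ in \eqref{Pi} is $\hbar+1$. The exchange terms cancel in the sum over $\rho$. Denoting by $Q^-$ the operator $Q$ built from $-h$, we conclude that
\begin{equation}\label{Qg}
G^{-1}\big(\hbar(\dt+J^b)-Q^-\big)G=\hbar(\dt+J^b)-Q .
\end{equation}

\medskip\noindent{\bf Part (ii).} Take $s_1=s_2=s$. The time equation follows from \eqref{Qg}. By \eqref{comm},
\[
M_\rho=\{\nabla_\rho^2;\nabla_\rho\}-\{p_\rho^2;p_\rho\}-\Big(\hbar+1-\nu\sum_\sigma(Z-K)\Big)[T_\rho^{(\ep)}]_f .
\]
The coefficient in \eqref{Pi} is $-(\hbar+1)$ for $z$ and $\hbar+1$ for $x$. These terms cancel against \eqref{Tg}, and what remains is
\[
G^{-1}M_\rho^-G-M_\rho=-\nu\big(\omega(z_\rho)+\omega(x_\rho)\big)\sum_\sigma(Z-K).
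\]
The right side kills the invariant function $\psi$. This proves (ii).

\medskip\noindent{\bf Part (iii).} Put $\hat\lambda=-\hbar-1-\lambda$. The map $(U,\lambda,h)\mapsto(\hat U,\hat\lambda,-h)$ is an involution.

We have $\hat U_\emptyset=GU_\bullet$ with $s_1=s+\hbar$ and $s_2=-\tilde s$, and $f(z_\rho)\hat U_\rho=Gf(x_\rho)U_{\bullet\setminus\rho}$. The $x$-weight of $U_\bullet$ is $-\lambda-d$, so \eqref{Qg} applies. Since $\hat\lambda+1=-(\lambda+\hbar)$, equation \eqref{t1} for $U$ is equivalent to \eqref{t0} for $\hat U$. The other pair of time equations is handled by the involution.

Next write $\bullet=S\sqcup O\sqcup\{\rho\}$. Divide $\hat\sE_{\rho,O}\hat U$ by the symmetric prefactor and by $\mu^Nf(z_S)f(x_O)$. The result is
\begin{align*}
\sS^{f,h}U={}&\big(f(z_S)^{-1}\nabla_\rho f(z_{S\rho})+(sf'+h)(z_\rho)\big)U_{S\rho}
-\big(f(x_O)^{-1}p_\rho f(x_{O\rho})+(h-\tilde sf')(x_\rho)\big)U_S\\
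&+\Big(\hat\lambda-\nu\sum_SK+\nu\sum_OZ\Big)a_\rho^{-1}\big(f(z_\rho)U_{S\rho}-f(x_\rho)U_S\big).
\end{align*}
This is linear in $(f,h)$. Indeed $f(z_S)^{-1}Z_{\rho\sigma}f(z_{S\rho})$ equals $f(z_\rho)Z_{\rho\sigma}$ for $\sigma\in S$ and $Z_{\rho\sigma}f(z_\rho)$ otherwise, and the same holds in $x$.

Give $\sS$ the target weights of $a_\rho L_{\rho,S}$. Then $\sS^{0,Y^2}=(\sS^{0,1})^{(\ep)}$ by inspection. For $F=Y^4$ and $W=1$, the exponents of $Y_\sigma$ and $X_\sigma$ in the map $U\mapsto\hat U$ are exactly the differences of the weights. That map is therefore the conjugate by $\mathrm e^{\ep J}$ of the map with $F=1$. As $\hat\sE$ is covariant, $\sS^{Y^4,0}=(\sS^{1,0})^{(\ep)}$. Hence $\sS^{f,h}=\{\sS^{1,0};\sS^{0,1}\}$.

Finally, \eqref{comm} and $\lambda+\hat\lambda=-\hbar-1$ give
\[
\sS^{1,0}U=\sE_{\rho,S}U-a_\rho(\nabla_\rho+p_\rho)U^\rho_S,\qquad\sS^{0,1}U=-a_\rho U^\rho_S .
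\]
So $\sS^{f,h}=-a_\rho L_{\rho,S}$ on $\ker\sE$. The conditions $\sE U=LU=0$ are thus equivalent to $\sE U=\hat\sE\hat U=0$. The latter are symmetric under the involution, which proves (iii).

\subsection{The initial functions}\label{A4}

At weight zero $\nabla_\rho^{(\ep)}$, $p_\rho^{(\ep)}$ and $J^b$ kill constants. Hence $\psi^{(0)}=1$ solves $\mathrm A(d,h)$.

Now let $\lambda=d-\hbar$. Consider the families with $U_\emptyset=a_\bullet w$ and $U_S=0$ for $S\neq\emptyset$, where $w$ is a symmetric function of $x$ of weights $(0,\tilde k-1)$. They form a $J$-stable space. They lie in $\ker\sE$, because $\nabla_\rho a_\bullet=(\hbar-d+\nu\sum_\sigma K)a_{\bullet\setminus\rho}$. Equation \eqref{t1} holds trivially; for $N=1$ note that $\lambda+\hbar=0$. The equations $L_{\rho,S}U=0$ with $S\neq\emptyset$ are trivial as well. By \eqref{comm},
\begin{gather*}
(\nabla_\rho+p_\rho)U^\rho_\emptyset=a_{\bullet\setminus\rho}\,p_\rho w,\\
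(\sH U)_\emptyset=a_\bullet\sum_\rho(p_\rho^2+a_\rho^{-1}p_\rho)w,\qquad
\pi_1U_\emptyset=a_\bullet\sum_\rho(p_\rho+a_\rho^{-1})w .
\end{gather*}
The function $w=\prod w_1(x_\rho)$ is the factor $g$ of Appendix~\ref{A3} with $e=-1$, $4s=2d+3-\hbar$, and $h$ replaced by $-h$. By \eqref{ulin},
\[
L_{\rho,\emptyset}U=a_{\bullet\setminus\rho}\big([X_\rho^2u(x_\rho)]_f+h(x_\rho)\big)w=0 .
\]
By \eqref{H0}, \eqref{ulin} and \eqref{Pi} with $r=0$, the right side of \eqref{t0} is $((\hbar-1)+1)\sum\omega(x_\rho)U_\emptyset$. By \eqref{dtg} this equals the left side.

\subsection{The Schr\"odinger equation}\label{A5}

Let $U$ solve $\mathrm B(\lambda,h)$ over $\cM_m$ with $\lambda=d-m\hbar$. Write $q_\rho=U^\rho_\emptyset$ and $\Phi=\langle U_\emptyset\rangle$; the function $\Phi$ is symmetric in $z$. The equation $\sE_{\rho,\emptyset}U=0$ reads
\begin{equation}\label{E0}
(\nabla_\rho-p_\rho)U_\emptyset+(a_\rho p_\rho+\lambda+1)q_\rho=0 .
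\end{equation}
Apply $\nabla_\rho+p_\rho$ and sum over $\rho$. The exchange terms cancel, and we get
\[
\sum_\rho(\nabla_\rho^2U_\emptyset+\hbar p_\rho q_\rho)=(\sH U)_\emptyset-\sum_\rho(a_\rho p_\rho+\lambda+1)(\nabla_\rho+p_\rho)q_\rho .
\]
Combine this with the sum of \eqref{E0} over $\rho$, and use $LU=0$. Equation \eqref{t0} becomes
\begin{equation}\label{zform}
\hbar(\dt+J^b)U_\emptyset=\sum_\rho\{\nabla_\rho^2;\nabla_\rho\}U_\emptyset+\hbar\sum_\rho\big[(p_\rho q_\rho)^{(\ep)}\big]_f .
\end{equation}
Dropping the index $\rho$, we have $p^{(\ep)}=XpX+\ep(\lambda+1)X$ at weight $\tilde k$. Therefore
\[
(pq)^{(\ep)}=\big(Xp+\ep(\lambda+1)\big)\big(Y^3q+\ep Y(X+Y)U_\emptyset\big).
\]
By \eqref{rules} we have $\langle x_\rho p_\rho u\rangle=(1+d)\langle u\rangle$. This has three consequences.
\begin{itemize}\itemsep0pt
\item Under $\langle\cdot\rangle$ the first factor above becomes $-\ep m\hbar$.
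\item Equation \eqref{E0} gives $m\langle q_\rho\rangle=\pa_{z_\rho}\Phi$.
\item Under $\langle\cdot\rangle$ the $x$-part of $J^b$ becomes $-\frac12m\hbar\sum b'(x_\rho)$.
\end{itemize}
Since $\deg f\leq3$, we also have $[\ep^2Y(X+Y)]_f=\frac18f''(z)+\frac1{24}f''(x)$. The combination $\frac12b'-\frac1{24}f''=\frac12v'-\frac16f''$ is constant in the space variable, because $v_2=f_3$. So the insertions of $x_\rho$ cancel in the average of \eqref{zform}, and
\[
\dt\Phi=\Big(\frac1\hbar\sum_\rho\big[(\nabla_\rho^2)^{(\ep)}\big]_f+J^{h-b+\hbar f'/4}+Nm\hbar\big(\tfrac12v'-\tfrac16f''\big)\Big)\Phi .
\]
Here $J$ acts in $z$ only, with weight $m$. Each term preserves $\mathcal P_{N,m}$.

On symmetric functions $\hbar^{-1}\sum\nabla_\rho^2=\hbar\sum\pa_{z_\rho}^2-2\nu\sum_{\rho<\sigma}(\pa_{z_\rho}-\pa_{z_\sigma})/(z_\rho-z_\sigma)$. The first term above is therefore
\[
\sum_\rho\Big(\hbar f\pa^2+\frac{d-(m-1)\hbar}2f'\pa+\frac{m(d+(m-1)\hbar)}{12}f''\Big)_{z=z_\rho}
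-2\nu\sum_{\rho<\sigma}\frac{f(z_\rho)\pa_{z_\rho}-f(z_\sigma)\pa_{z_\sigma}}{z_\rho-z_\sigma}.
\]
Substituting the definitions of $h$ and $b$ gives \eqref{schr}.

\subsection{Polynomiality and nonvanishing}\label{A6}

{\bf Polynomiality.} We show by induction that $\psi^{(n)}$ and $\chi^{(n)}$ are polynomials of degree at most $n$ in each $z_\rho$, and that $T_\rho\psi^{(n)}$ is a polynomial. If $U$ is the family of $\chi^{(n)}$, then $T_\rho\psi^{(n)}=-p_\rho I_nU^\rho_\emptyset$. The cases $n=0,1$ are thus clear.

Let $g$ be the factor of $G_n$ that depends on $z$, and put $P_R=f(z_R)g^{-1}T_R(G_n\psi^{(n)})$. For $|R|\le1$ this is a polynomial, since
\[
G_n^{-1}T_\rho G_n=T_\rho+\frac{\varphi'(z_\rho)-\varphi'(x_\rho)}{z_\rho-x_\rho},\qquad\varphi'=\frac{sf'+h}f .
\]
If $P_{R\setminus\rho}$ is a polynomial, then so is $a_\rho P_R$, because $f(z_R)\nabla_\rho f(z_{R\setminus\rho})^{-1}$ preserves polynomials. In that case $P_R$ has no negative powers of $z_\sigma$ for $\sigma\ne\rho$. For $|R|\geq2$ we can use two different indices $\rho$, so $P_R$ is a polynomial.

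Let $V$ be the family in the proof of Theorem~\ref{main}. By \eqref{mixed}, all the $f(z_{R\cup S})g^{-1}V^R_S$ are polynomials. Up to a factor independent of $z$, the components $U_\emptyset$ and $U^\rho_\emptyset$ of the next family are
\[
f(z_\bullet)g^{-1}V_\bullet,\qquad
f(z_{\bullet\setminus\rho})g^{-1}\Big(\frac{f(z_\rho)-f(x_\rho)}{z_\rho-x_\rho}V_{\bullet\setminus\rho}-f(z_\rho)V^\rho_{\bullet\setminus\rho}\Big).
\]
Both are polynomials.

To bound the degree, put $\delta=2-\deg f\geq-1$, so that $\varphi'=O(z^\delta)$. Solve \eqref{solve} by a geometric series in the localized module. By induction on $S$, the series $g^{-1}V_S$ has degree at most $n+\delta$ in $z_\sigma$ for $\sigma\in S$, and at most $n$ in the other variables. Hence $\chi^{(n+2)}$ has degree at most $n+2$ in each variable. This proves that $\Phi\in\mathcal P_{N,m}$.

\medskip\noindent{\bf Nonvanishing.} Choose $\operatorname{Re}\hbar$ large, and then choose the $\alpha$'s so that all endpoint exponents are large. The integrals then converge absolutely near $\nu=0$. At $\nu=0$ every operation factorizes over $\rho$, and $\Phi$ is a product of $N$ one-particle functions. It is therefore enough to treat $N=1$.

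For $N=1$, equation \eqref{solve} shows that the step \eqref{rec} acts on the leading coefficient in $z$ as $w_{n+2}I_{n+1}w_{n+1}$, multiplied by $\mu\,(h_2+f_3(n\hbar+3s+\lambda^*))$. This multiplier is $\mu\tau_2\neq0$ for II--V. For VI it is a nonconstant function of $\alpha_0+\alpha_1+\alpha_t$. Up to a factor which is not identically zero, the coefficient of $z^m$ in $\Phi$ is thus
\[
\int\prod_{j=1}^mw_j(u_j)\prod_{j=1}^{m-1}(u_{j+1}-u_j)^{-j\hbar}\,\dd u,\qquad u_j\in C_j .
\]
Take real $\alpha$'s with large endpoint exponents and let $\hbar\to0$. The integral tends to $\prod_j\int_{C_j}w_j$. On a real contour the integrand has constant phase. On a vertical line the integral is, up to a nonvanishing factor, the Fourier transform in $t$ of a nonzero function with Gaussian decay. Each factor is therefore analytic in $t$ and not identically zero, and so $\Phi\not\equiv0$.

\end{document}
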